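\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{longtable}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Prob}{\mathsf{P}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lh}{\widehat{\lambda}}
\newcommand{\db}{\mathrm{db}}

\begin{document}

\title{Dynamic Pricing under Unknown Market Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller prices $x$ units of a product to maximize discounted revenue.
She knows the distribution of reservation prices but not the rate at which customers arrive, and she observes only sales.
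Farias and Van Roy (2010) proposed the decay-balancing policy for this problem and proved that it earns a third of the optimal revenue when reservation prices are exponential and the prior is gamma.
We show that, for every reservation-price distribution with a monotone hazard rate and every prior with a finite mean, decay balancing earns at least the fraction $1-H_x/(x+1)\ge 1/2$ of the revenue of a seller who knows the arrival rate, where $H_x$ is the harmonic number.
An explicit policy that uses no prior has the same guarantee at every arrival rate, and the order $\log x/x$ of the relative loss is optimal.
For arbitrary reservation prices with a finite mean, the optimal worst-case order is $x^{-2/3}$, and a uniform positive guarantee exists if and only if $x\ge2$.
The proofs use a change of clock that turns pricing into the estimation of a scale parameter.

\medskip
\noindent
\textbf{Keywords:} revenue management; demand learning; decay balancing; prior-free pricing; minimax regret.
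\end{abstract}

\section{Introduction}

A firm that clears a stock of a new or seasonal product often has a good idea of what a customer will pay, and a poor idea of how many customers will come.
Customers who decline to buy leave no record, so the size of the market must be inferred from sales.
A low price produces this information quickly, but spends units that would be valuable in a large market.
A high price protects the stock, but delays both revenue and learning.

We consider the standard model of this trade-off \citep{AP05,AC09,FVR10}.
Customers arrive according to a Poisson process with an unknown rate, reservation prices are independent draws from a known distribution, and revenue is discounted.
The Bayes-optimal policy is hard to compute, and the literature has concentrated on heuristics.
\citet{FVR10} introduced \emph{decay balancing}, which outperforms the earlier heuristics in their experiments, and proved that it always collects a third of the Bayes-optimal revenue if reservation prices are exponential and the prior is gamma.
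Their policy is defined for general increasing hazard rates, but their guarantee is confined to that pair of distributions.

This leaves three questions which, as far as we know, have not been answered.
Does decay balancing have a guarantee for other priors and other reservation prices?
Is a prior needed at all?
And how much revenue must be lost, in the worst case, because the market size is unknown?
The difficulty is that the unknown rate may have any order of magnitude, whereas the seller will observe at most $x$ sales.

We answer the three questions.
Our benchmark is the \emph{informed seller}, who knows the arrival rate; it is more demanding than the Bayes optimum.
\begin{enumerate}
\item \textbf{A guarantee for decay balancing.}
Under a monotone hazard rate and any prior with a finite mean, decay balancing loses at most the fraction $H_x/(x+1)$ of the informed revenue, where $H_x=\sum_{n=1}^x1/n$.
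It therefore earns at least $50\%$ for every stock, $73\%$ with ten units, and $94\%$ with a hundred.
For a gamma prior with shape $a$, it also earns at least the fraction $2a/(2a+1)$.

\item \textbf{Pricing without a prior.}
An explicit policy attains the guarantee $1-H_x/(x+1)$ simultaneously for all arrival rates in $(0,\infty)$.
It follows a markdown schedule until the first sale, and afterwards prices as if the maximum likelihood estimate were the true rate.

\item \textbf{The optimal cost of learning.}
The worst-case relative loss of the best policy has exact order $\log x/x$ under a monotone hazard rate, and exact order $x^{-2/3}$ without it.
In the latter case two units suffice for a constant guarantee, and one unit does not.
\end{enumerate}

Section~\ref{se:literature} discusses earlier work, and Section~\ref{se:problem} sets up the model.
Section~\ref{se:mhr} gives the reduction to estimation and the results for monotone hazard rates.
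Section~\ref{se:general} treats general reservation prices and states the lower bounds.
Some open questions are in Section~\ref{se:conclusions}, and all proofs are collected in Section~\ref{se:proofs}.

\section{Literature Review}
\label{se:literature}

The paper belongs to the literature on pricing a finite inventory while learning demand, which is surveyed by \citet{dB15}.
The version with known demand is due to \citet{GvR94}.

Bayesian models with an unknown arrival rate include \citet{AP05}, who propose a certainty-equivalent heuristic for a gamma prior, \citet{Lin06}, who has a deadline in place of discounting, and \citet{AC09}, who propose a greedy heuristic for a two-point prior.
\citet{MV11} study the sale of a single unit.
The closest work is \citet{FVR10}, from which we take the model and the decay-balancing policy.
Besides the factor $1/3$, they prove a bound that improves with the shape parameter of the prior, again for exponential reservation prices and gamma priors.
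\citet{CF13} obtain constant-factor guarantees when the market size is a stochastic process whose current value is observed.

A second stream treats the response to price as unknown \citep{BZ09,WDY14,BDKS15,AJS26}.
There the number of potential customers is known, or is assumed to be proportional to the stock.
\citet{RTMG21} consider Poisson buyers with unknown, time-discounted valuations.
In online mechanism design, \citet{HKS07} show that an unknown number of buyers can rule out constant guarantees, and \citet{ABGMW20} restore them under a hazard-rate condition on the distribution of the horizon.
We impose no such condition on the market size.

Several of our tools are familiar.
Scale invariance has long been used to simplify Bayesian inventory problems \citep{Sca60,Azo85,LP99}, and the quantity that we call exposure is the one that updates the gamma posterior in \citet{FVR10}.
Writing regret as a sum of Bellman losses against a better-informed agent is standard; see, e.g., \citet{VB21}.
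The optimality of the conditional mean under Bregman losses is discussed by \citet{BGW05}.
Our proofs combine these tools with sensitivity bounds for the informed seller's problem that are uniform in the arrival rate and in the reservation-price distribution.

\section{Problem Formulation}
\label{se:problem}

The seller holds $x\ge1$ units and discounts at rate $1$.
Customers arrive at rate $\lambda>0$ and have i.i.d.\ nonnegative reservation prices with a positive, finite mean.
Let $\Fb(p)$ be the probability that a reservation price is at least $p$.
We choose the unit of money so that $\max_p p\Fb(p)=1$.
The distribution has a \emph{monotone hazard rate} (MHR) if $\Fb$ is log-concave on $[0,\infty)$.

A \emph{policy} $\pi$ posts a price $p_t$ that is a measurable function of $t$, of the times of the sales made before $t$, and of an independent random seed.
While stock remains, sales have intensity $\lambda\Fb(p_t)$.
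If $T_k$ and $P_k$ are the time and the price of the $k$th sale, the revenue is
\[
R^\pi(\lambda)=\E_\lambda\sum_{k=1}^x e^{-T_k}P_k .
\]
Throughout, a term with the factor $e^{-T_k}$ is zero when $T_k=\infty$.
We write $y_k=x-k+1$ for the stock just before the $k$th sale.

The \emph{exposure} at time $t$ is $Q(t)=\int_0^t\Fb(p_u)\dd u$.
We construct the sales from the points $0=\tau_0<\tau_1<\tau_2<\cdots$ of a Poisson process with rate $\lambda$, by setting $T_k=\inf\{t\colon Q(t)\ge\tau_k\}$.
Then $T_k$ and $P_k$ are functions of the seed and of $\tau_1,\dots,\tau_k$.
The variable $Z_k=\lambda\tau_k$ is gamma with shape $k$ and rate $1$, whatever the policy and the arrival rate.

\begin{definition}
\label{de:exposure}
An \emph{exposure policy} posts the price $\pi_k(\tau)$ when $k-1$ units have been sold and the exposure is $\tau$.
The measurable function $\pi_k$ may depend on $\tau_1,\dots,\tau_{k-1}$.
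We require that $\Fb(\pi_k)>0$ and that $1/\Fb(\pi_k)$ be integrable on bounded subintervals of $(\tau_{k-1},\infty)$.
\end{definition}

Calendar time is recovered from $\mathrm{d}t=\mathrm{d}\tau/\Fb(\pi_k(\tau))$.
Hence an exposure policy is a policy, with $T_k<\infty$ and $P_k=\pi_k(\tau_k)$.

To describe the informed seller, define for $s>0$
\begin{equation}
\label{eq:G}
G(s)=\max_{p\colon \Fb(p)>0}\Bigl\{p-\frac{s}{\Fb(p)}\Bigr\}.
\end{equation}
Let $p(s)$ be the largest maximizer, and let $m(s)=1/\Fb(p(s))$.
Put $s_0(\lambda)=0$, and for $y\ge1$ let $s_y=s_y(\lambda)$ be the solution in $(s_{y-1},1)$ of
\begin{equation}
\label{eq:recursion}
\lambda(s_y-s_{y-1})=G(s_y).
\end{equation}
Set $J_y=\lambda s_y$ and $\Delta_y=J_y-J_{y-1}=G(s_y)$.
Lemma~\ref{le:basic} shows that these objects are well defined.
By Proposition~\ref{pr:regret} below, $J_y(\lambda)$ is the optimal revenue of an informed seller with $y$ units, and $p(s_y(\lambda))$ is her price.

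\begin{definition}
\label{de:db}
Let $\mu$ be a prior on $(0,\infty)$ with a finite mean.
\emph{Decay balancing} is the exposure policy
\begin{equation}
\label{eq:db}
\pi^{\db}_k(\tau)=p\bigl(\widehat s_k(\tau)\bigr),
\qquad
\widehat s_k(\tau)=\frac{\int J_{y_k}(\lambda)\,\lambda^{k-1}e^{-\lambda\tau}\,\mu(\mathrm{d}\lambda)}{\int \lambda\cdot\lambda^{k-1}e^{-\lambda\tau}\,\mu(\mathrm{d}\lambda)} .
\end{equation}
\end{definition}

The ratio in \eqref{eq:db} is the posterior mean of $J_{y_k}(\lambda)$ divided by the posterior mean of $\lambda$.
It is positive and continuous in $\tau$, so the requirements of Definition~\ref{de:exposure} hold.
For a smooth distribution with full support and increasing hazard rate $h$, the first-order condition in \eqref{eq:G} reads $\E[\lambda]\,\Fb(p)/h(p)=\E[J_{y_k}(\lambda)]$ under the posterior.
This is the balance equation by which \citet{FVR10} define their policy.

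\section{Reduction to Estimation and Revenue Guarantees}
\label{se:mhr}

For $s>0$ and $\Fb(p)>0$, define the \emph{loss}
\[
L(s,p)=G(s)-p+\frac{s}{\Fb(p)}\ \ge 0 .
\]

\begin{proposition}
\label{pr:regret}
For every policy $\pi$ and every $\lambda>0$,
\begin{equation}
\label{eq:regret}
J_x(\lambda)-R^\pi(\lambda)\ \ge\ \sum_{k=1}^x\E_\lambda\bigl[e^{-T_k}L(s_{y_k}(\lambda),P_k)\bigr],
\end{equation}
with equality for exposure policies.
\end{proposition}

For an exposure policy we may drop the discount factors in \eqref{eq:regret} to get an upper bound on the regret.
If $\pi_k$ depends only on the current exposure, the $k$th term is then the risk of an estimator of the right price based on the single observation $\tau_k=Z_k/\lambda$.
The law of this observation does not depend on earlier prices, so the $x$ estimation problems can be treated separately.

We use the following estimates of $\lambda$.
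Let $\lh_1(\tau)$ be the unique solution of
\begin{equation}
\label{eq:first-estimate}
\tau\lh=s_x(\lh)\log 2,
\end{equation}
and let $\lh_k(\tau)=(k-1)/\tau$ for $k\ge2$.
The \emph{plug-in policy} is
\[
\pi^\circ_k(\tau)=p\bigl(s_{y_k}(\lh_k(\tau))\bigr).
\]

\begin{theorem}
\label{th:mhr}
Assume that reservation prices are MHR, and let $x\ge1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The plug-in policy is an exposure policy, and for every $\lambda>0$
\[
R^{\circ}(\lambda)\ge\Bigl(1-\frac{H_x}{x+1}\Bigr)J_x(\lambda)\ge\frac12J_x(\lambda).
\]
\item For every prior $\mu$ with a finite mean,
\[
\int R^{\db}\dd\mu\ge\Bigl(1-\frac{H_x}{x+1}\Bigr)\int J_x\dd\mu .
\]
\item If $\mu$ is a gamma distribution with shape $a>0$, then also
\[
\int R^{\db}\dd\mu\ge\frac{2a}{2a+1}\int J_x\dd\mu .
\]
\end{enumerate}
\end{theorem}

No policy earns more than $\int J_x\dd\mu$, so parts (b) and (c) hold a fortiori against the Bayes optimum.

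Part (b) rests on the observation that $\widehat s_k(\tau_k)=\E[s_{y_k}(\lambda)\mid\tau_k]$.
Decay balancing is therefore the exact Bayes rule in each of the $x$ estimation problems.
It inherits every bound on the total risk that holds for some prior-free estimator, which is why the form of the prior plays no role.

\begin{remark}
The first sale needs separate treatment.
Until it occurs, the maximum likelihood estimate is zero, and an estimate of the form $c/\tau_1$ with $c>0$ has an infinite mean.
Equation~\eqref{eq:first-estimate} shrinks such an estimate by the factor $s_x(\lh)$, which is small when the estimated market is large.
This limits the time spent at very high prices.
\end{remark}

\section{General Reservation Prices and Optimal Rates}
\label{se:general}

Without a monotone hazard rate, the function $G$ can have kinks, and the informed price can jump when $\lambda$ changes slightly.
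Prior-free guarantees still exist, provided that there are at least two units.

\begin{theorem}
\label{th:general}
There is an absolute constant $C$ such that the following hold for every reservation-price distribution with a finite mean.
\begin{enumerate}[label={\rm(\alph*)}]
\item For every $x\ge2$, some policy $\pi$ satisfies $R^\pi(\lambda)\ge J_x(\lambda)/(4e)$ for all $\lambda>0$.
\item For every $x\ge1$, some policy $\pi$ satisfies $R^\pi(\lambda)\ge(1-Cx^{-2/3})J_x(\lambda)$ for all $\lambda>0$.
\end{enumerate}
\end{theorem}

Both policies are explicit.
The one in part (b) sells two units at the monopoly price $p(1)$, follows the plug-in policy until $\lceil x^{2/3}\rceil$ units are sold, and then freezes its estimate.

The next theorem shows that the rates in Theorems~\ref{th:mhr} and~\ref{th:general} cannot be improved, even by a Bayes-optimal policy, and that the restriction to $x\ge2$ is necessary.

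\begin{theorem}
\label{th:lower}
There are constants $c>0$ and $x_0$ with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $\Fb(p)=\exp(-p/e)$.
For every $x\ge x_0$ there is an exponential prior $\mu$ under which every policy satisfies
\[
\int R^\pi\dd\mu\le\Bigl(1-c\,\frac{\log x}{x}\Bigr)\int J_x\dd\mu .
\]
\item Let reservation prices lie in $[1,2]$, with $\Fb(p)=1/(2p-1)$ on this interval.
For every $x\ge x_0$ there is a two-point prior $\mu$ under which every policy satisfies
\[
\int R^\pi\dd\mu\le\bigl(1-c\,x^{-2/3}\bigr)\int J_x\dd\mu .
\]
\item Let $\Fb(p)=\min\{1,p^{-2}\}$ and $x=1$.
For every $\varepsilon>0$ there is a prior $\mu$ with compact support under which every policy satisfies $\int R^\pi\dd\mu\le\varepsilon\int J_1\dd\mu$.
\end{enumerate}
\end{theorem}

Consequently, the minimax relative loss
\[
\sup_{\Fb}\ \inf_\pi\ \sup_{\lambda>0}\ \Bigl(1-\frac{R^\pi(\lambda)}{J_x(\lambda)}\Bigr)
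\]
is $\Theta(\log x/x)$ over MHR distributions and $\Theta(x^{-2/3})$ over all distributions with a finite mean.

\begin{remark}
The distributions in parts (b) and (c) of Theorem~\ref{th:lower} are regular, in the sense that revenue is concave in the purchase probability.
Thus regularity cannot replace the monotone hazard rate in Theorem~\ref{th:mhr}(a) and (b).
\end{remark}

\section{Concluding Remarks}
\label{se:conclusions}

A seller with MHR reservation prices can do without any information on the size of her market, at a cost of at most half of the informed revenue.
The cost falls at the optimal rate $\log x/x$ as the stock grows, and decay balancing attains this rate uniformly over priors.
Without the hazard-rate condition, the optimal rate is $x^{-2/3}$.

We do not claim that the constant $1/2$ is tight, because our upper bounds ignore the discounting of losses.
Its best value remains open.
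So does the corresponding problem with a deadline in place of discounting, where the informed price depends on calendar time and the estimation problems no longer separate.

\section{Proofs}
\label{se:proofs}

\subsection{Preliminary Results}

We use four standard facts.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F:comp} \emph{Compensation} \citep[chapter II]{Bre81}.
If $g$ is a nonnegative predictable process, then
$\E_\lambda[g(T_k);\,T_k<\infty]=\E_\lambda\int_{T_{k-1}}^{T_k}g(t)\lambda\Fb(p_t)\dd t$.
\item\label{F:cheb} \emph{Chebyshev's association inequality.}
Two integrable functions of one real random variable, with an integrable product, have nonnegative covariance if they are monotone in the same direction, and nonpositive covariance if they are monotone in opposite directions.
\item\label{F:lecam} \emph{Le Cam's inequality} \citep[section 2.4]{Tsy09}.
Probability densities $f$ and $g$ satisfy $\int\min\{f,g\}\ge\frac12(\int\sqrt{fg})^2$.
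\item\label{F:psi} The digamma function satisfies $\psi(z+1)\le\log z+1/(2z)$ for $z>0$.
\end{enumerate}

\begin{lemma}
\label{le:elementary}
\begin{enumerate}[label={\rm(\alph*)}]
\item For every $a>0$, we have $2^{-a}+2^{-1/a}\le1$.
\item For $k\ge2$, the variable $r_k=(k-1)/Z_k$ satisfies $\E r_k=1$, $\E r_k^{-1}=k/(k-1)$, and
\[
\E(\sqrt{r_k}-1)^2\le\frac1{4(k-1)} .
\]
For $k\ge3$, also $\E(r_k-1)^2=1/(k-2)$ and $\E[r_k^2+r_k^{-2}]\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $t=2^{-a}$, the claim is $\log t\,\log(1-t)\le(\log2)^2$.
The left side is symmetric about $1/2$, and its derivative has the sign of $(1-t)\log(1-t)-t\log t$.
This function is concave on $(0,1/2)$ and vanishes at both ends, so it is nonnegative there.
The maximum is therefore at $t=1/2$.

(b) The statements on integer moments follow from $\E Z_k^{b}=\Gamma(k+b)/\Gamma(k)$.
In particular, $\E r_k^2=(k-1)/(k-2)\le2$ and $\E r_k^{-2}=k(k+1)/(k-1)^2\le3$ for $k\ge3$.
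Let $g_n=\E\sqrt{r_{n+1}}=\sqrt n\,\Gamma(n+\frac12)/\Gamma(n+1)$.
Then $g_n\to1$, and
\[
\frac{g_{n+1}}{g_n}=\Bigl(1+\frac1{4n(n+1)}\Bigr)^{1/2}\le\exp\Bigl(\frac1{8n}-\frac1{8(n+1)}\Bigr).
\]
Hence $g_n\ge\exp(-1/(8n))\ge1-1/(8n)$, and $\E(\sqrt{r_{n+1}}-1)^2=2-2g_n\le1/(4n)$.
\end{proof}

\begin{lemma}
\label{le:basic}
\begin{enumerate}[label={\rm(\alph*)}]
\item The maximum in \eqref{eq:G} is attained.
The function $G$ is convex and strictly decreasing, $G(1)=0$, and $-m(s)$ is a subgradient of $G$ at $s$.
In particular, $m$ is nonincreasing. Moreover,
\begin{equation}
\label{eq:bregman}
L(s,p(s'))=G(s)-G(s')+(s-s')\,m(s').
\end{equation}
\item Equation~\eqref{eq:recursion} has a unique solution in $(s_{y-1},1)$.
The sequence $\Delta_y$ is positive and decreasing, so $\Delta_y\le J_y/y$, and $J_j\ge(j/y)J_y$ for $j\le y$.
\item For $y\ge1$, the map $\lambda\mapsto s_y(\lambda)$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$.
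The functions $\Delta_y$ and $J_y$ increase with $\lambda$, and
\begin{equation}
\label{eq:scaling}
\min\{1,r\}\,J_y(\lambda)\le J_y(r\lambda)\le\max\{1,r\}\,J_y(\lambda)\qquad\text{for all }r>0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend the objective in \eqref{eq:G} by $-\infty$ where $\Fb=0$.
It is upper semicontinuous, and it tends to $-\infty$ as $p\to\infty$ because $p\Fb(p)\to0$.
So the maximum is attained.
The function $G$ is a maximum of affine functions with slopes at most $-1$, and the one indexed by $p(s)$ has slope $-m(s)$.
The normalization of money gives $G(1)=0$.
Equation~\eqref{eq:bregman} follows from $p(s')=G(s')+s'm(s')$.

(b) On $(s_{y-1},1)$, the left side of \eqref{eq:recursion} increases from $0$, and the right side is continuous and decreases to $0$.
Since $s_y$ increases with $y$, the sequence $G(s_y)$ decreases.

(c) Let $\lambda'>\lambda$, and suppose that $s_{y-1}(\lambda')\le s_{y-1}(\lambda)$.
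Then $\lambda'(s_y(\lambda)-s_{y-1}(\lambda'))>G(s_y(\lambda))$, so $s_y(\lambda')<s_y(\lambda)$.
By induction, $s_y=J_y/\lambda$ is decreasing, and therefore $\Delta_y=G(s_y)$ and $J_y$ are increasing.
This gives \eqref{eq:scaling}, which implies that $J_y$ and $s_y$ are locally Lipschitz.
As $\lambda\to0$, we have $G(s_y)\le\lambda\to0$, so $s_y\to1$.
As $\lambda\to\infty$, induction gives $s_y\to0$, because $s_y\ge\varepsilon$ implies $\lambda(\varepsilon-s_{y-1})\le G(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:regret}]
On every sample path,
\[
J_x=\sum_{k=1}^x\bigl(e^{-T_{k-1}}J_{y_k}-e^{-T_k}J_{y_k-1}\bigr)
=\sum_{k=1}^x\Bigl(s_{y_k}\int_{T_{k-1}}^{T_k}\lambda e^{-t}\dd t+e^{-T_k}G(s_{y_k})\Bigr).
\]
By \ref{F:comp}, we have $\Fb(P_k)>0$ almost surely on $\{T_k<\infty\}$, and
\[
\E_\lambda\frac{e^{-T_k}}{\Fb(P_k)}=\E_\lambda\int_{T_{k-1}}^{T_k}\lambda e^{-t}\,\mathbf 1_{\{\Fb(p_t)>0\}}\dd t\le\E_\lambda\int_{T_{k-1}}^{T_k}\lambda e^{-t}\dd t ,
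\]
with equality for exposure policies.
Take expectations in the first display and subtract $R^\pi(\lambda)$.
\end{proof}

Since $L\ge0$ and $L(s,p(s))=0$, this also verifies that $J_x(\lambda)$ is the informed seller's optimal revenue.

\subsection{Monotone Hazard Rates}

In this subsection reservation prices are MHR.
Put $\Phi(w)=G(e^{-w})$ and $w_y=-\log s_y>0$.
Then
\[
\Phi(w)=\max_p\bigl\{p-\exp\bigl(-w-\log\Fb(p)\bigr)\bigr\}.
\]
The objective is jointly concave in $(p,w)$, so $\Phi$ is concave.
It is also increasing, and $\Phi(0)=0$.
A kink of the convex function $G$ would be a convex kink of $\Phi$, which is impossible.
Hence $G$ and $\Phi$ are continuously differentiable, and
\begin{equation}
\label{eq:Phi-prime}
\Phi'(w)=e^{-w}m(e^{-w})>0 .
\end{equation}
By the implicit function theorem, each $s_y$ is continuously differentiable in $\lambda$.

From \eqref{eq:bregman} we get, for all $v,w>0$,
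\begin{equation}
\label{eq:loss-integral}
L\bigl(e^{-w},p(e^{-v})\bigr)=\Phi(w)-\Phi(v)+\Phi'(v)(e^{v-w}-1)\le\int_w^v\Phi'(z)(e^{z-w}-1)\dd z .
\end{equation}
Indeed, the difference between the last two expressions is the oriented integral $\int_w^v(\Phi'(z)-\Phi'(v))e^{z-w}\dd z$, which is nonnegative in either order of $v$ and $w$.

A dot will denote the derivative with respect to $\log\lambda$.

\begin{lemma}
\label{le:sensitivity}
For every $y\ge1$,
\[
\dot w_y\ge\frac{w_y}{1+w_y}
\qquad\text{and}\qquad
0\le\dot\Delta_y\le\frac{2}{y+1}\,\dot J_y .
\]
\end{lemma}

\begin{proof}
We have $\dot J_y=(1-\dot w_y)J_y$ and $\dot\Delta_y=\Phi'(w_y)\dot w_y$.
Differentiating $J_y-J_{y-1}=\Delta_y=\Phi(w_y)$ gives
\[
\dot w_y\,\bigl(J_{y-1}+\Phi(w_y)+\Phi'(w_y)\bigr)=J_{y-1}\dot w_{y-1}+\Phi(w_y),
\]
where the terms with $J_0=0$ are absent.
Put $\eta_y=\Phi(w_y)/(\Phi(w_y)+\Phi'(w_y))$.
Then $\dot w_1=\eta_1$, and for $y\ge2$ the number $\dot w_y$ is a convex combination of $\dot w_{y-1}$ and $\eta_y$.
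The sequence $\eta_y$ is nonincreasing, because $\Phi/\Phi'$ is increasing and $w_y$ decreases with $y$.
By induction, $\eta_y\le\dot w_y\le\dot w_{y-1}$.
Concavity gives $\Phi(w)\ge w\Phi'(w)$, so $\eta_y\ge w_y/(1+w_y)$.

For $j\le y$ we have $s_j\ge(j/y)s_y$, $m(s_j)\ge m(s_y)$, and $\dot w_j\ge\dot w_y>0$.
By \eqref{eq:Phi-prime},
\[
\dot\Delta_j=s_j\,m(s_j)\,\dot w_j\ge\frac jy\,\dot\Delta_y .
\]
Summing over $j=1,\dots,y$ proves the second claim.
\end{proof}

\begin{lemma}
\label{le:hellinger}
For all $y\ge1$ and $\lambda,r>0$,
\[
L\bigl(s_y(\lambda),p(s_y(r\lambda))\bigr)\le\frac{2J_y(\lambda)}{y+1}\,(\sqrt r-1)^2 .
\]
\end{lemma}

\begin{proof}
Let $d=\log r$ and $\varphi(t)=\log\bigl(J_y(\lambda e^t)/J_y(\lambda)\bigr)$.
By \eqref{eq:scaling}, $0\le\varphi'\le1$.
In \eqref{eq:loss-integral}, take $w=w_y(\lambda)$ and substitute $z=w_y(\lambda e^t)$.
Then $e^{z-w}-1=e^{t-\varphi(t)}-1$, which is nonnegative for $t\ge0$ and nonpositive for $t\le0$.
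Also $\Phi'(z)\dd z=\dot\Delta_y(\lambda e^t)\dd t$ and $\dot J_y(\lambda e^t)=J_y(\lambda)\varphi'(t)e^{\varphi(t)}$.
By Lemma~\ref{le:sensitivity}, the loss is at most $2J_y(\lambda)/(y+1)$ times
\[
\int_0^d\varphi'(t)\bigl(e^t-e^{\varphi(t)}\bigr)\dd t=\int_0^d\varphi'(t)e^t\dd t-e^{\varphi(d)}+1 .
\]
Given $\int_0^d\varphi'=\varphi(d)$ and $0\le\varphi'\le1$, the oriented integral on the right is largest when $\varphi'$ is the indicator of the interval with endpoints $d-\varphi(d)$ and $d$.
This holds for either sign of $d$.
The display is therefore at most
\[
e^d-e^{d-\varphi(d)}-e^{\varphi(d)}+1\le e^d-2e^{d/2}+1 . \qedhere
\]
\end{proof}

\begin{lemma}
\label{le:first}
For every $\lambda>0$, we have $\E_\lambda L\bigl(s_x(\lambda),\pi_1^\circ(\tau_1)\bigr)\le J_x(\lambda)/(2x)$.
\end{lemma}

\begin{proof}
For $z>0$, let $K(z)$ be the value of $J_x$ at the arrival rate for which $w_x=z$; that rate is $K(z)e^z$.
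By Lemma~\ref{le:basic}, $K$ is increasing and
\begin{equation}
\label{eq:K}
K(z)\ge x\,\Phi(z)\ge xz\,\Phi'(z).
\end{equation}
Let $w=w_x(\lambda)$ and $V=w_x(\lh_1(\tau_1))>0$.
By \eqref{eq:first-estimate}, $V>z$ if and only if $\tau_1<e^{-2z}(\log2)/K(z)$.
Since $\tau_1$ is exponential with rate $K(w)e^w$,
\[
\Prob_\lambda(V\le z)=\exp\Bigl(-\frac{K(w)}{K(z)}\,e^{w-2z}\log2\Bigr).
\]
By \eqref{eq:loss-integral} and Tonelli's theorem, the expected loss is at most $I_++I_-$, where
\[
I_+=\int_w^\infty\Phi'(z)(e^{z-w}-1)\Prob_\lambda(V>z)\dd z,
\qquad
I_-=\int_0^w\Phi'(z)(1-e^{z-w})\Prob_\lambda(V\le z)\dd z .
\]
Using $1-e^{-u}\le u$, then \eqref{eq:K}, and then $z\ge z-w$, we obtain
\begin{align*}
I_+&\le\frac{K(w)\log2}{x}\int_w^\infty\frac{e^{-z}-e^{w-2z}}{z}\dd z\\
&\le\frac{K(w)\,e^{-w}\log2}{x}\int_0^\infty\frac{e^{-t}-e^{-2t}}{t}\dd t
=\frac{K(w)}{x}\,e^{-w}(\log2)^2 .
\end{align*}
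For $z\le w$ we have $\Prob_\lambda(V\le z)\le g(z)$, where $g(z)=2^{-\exp(w-2z)}$.
The function $g$ is increasing, and $g(z)+g(w-z)\le1$ by Lemma~\ref{le:elementary}(a).
So its average over $[0,w]$ is at most $1/2$.
Since $\Phi'$ is nonincreasing, \ref{F:cheb} and \eqref{eq:K} give
\[
I_-\le(1-e^{-w})\int_0^w\Phi'(z)g(z)\dd z\le(1-e^{-w})\frac{\Phi(w)}2\le\frac{K(w)}{2x}(1-e^{-w}).
\]
The claim follows, because $(\log2)^2<1/2$ and $K(w)=J_x(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mhr}]
(a) For $k\ge2$, the function $1/\Fb(\pi^\circ_k)$ is nonincreasing and finite on $[\tau_{k-1},\infty)$.
For $k=1$, note that $L(s,p)\ge G(s)-G(s/2)+s/(2\Fb(p))$.
Lemma~\ref{le:first} then shows that $\int_0^\infty e^{-\lambda\tau}/\Fb(\pi_1^\circ(\tau))\dd\tau$ is finite.
Thus $\pi^\circ$ is an exposure policy.

For $k\ge2$ we have $\lh_k(\tau_k)=r_k\lambda$.
Lemmas~\ref{le:hellinger} and~\ref{le:elementary}(b), together with $J_{y_k}\le J_x$, give
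\[
\E_\lambda L\bigl(s_{y_k}(\lambda),\pi^\circ_k(\tau_k)\bigr)\le\frac{J_x(\lambda)}{2(k-1)(x-k+2)} .
\]
These are the terms $n=1,\dots,x-1$ of the sum below, and Lemma~\ref{le:first} supplies the term $n=x$:
\begin{equation}
\label{eq:total}
\sum_{k=1}^x\E_\lambda L\bigl(s_{y_k}(\lambda),\pi^\circ_k(\tau_k)\bigr)\le\sum_{n=1}^x\frac{J_x(\lambda)}{2n(x+1-n)}=\frac{H_x}{x+1}\,J_x(\lambda).
\end{equation}
Now apply Proposition~\ref{pr:regret} with $e^{-T_k}\le1$, and note that $H_x\le1+(x-1)/2$.

(b) Draw $\lambda$ from $\mu$.
The conditional law of $\lambda$ given $\tau_k$, and also given $(\tau_1,\dots,\tau_k)$, is proportional to $\lambda^ke^{-\lambda\tau_k}\mu(\mathrm{d}\lambda)$.
Since $J_y=\lambda s_y$, equation~\eqref{eq:db} says that $\widehat s_k(\tau_k)=\E[s_{y_k}(\lambda)\mid\tau_k]$.
For a fixed price $p$,
\[
\E[L(s_{y_k}(\lambda),p)\mid\tau_k]=\E[\Delta_{y_k}(\lambda)\mid\tau_k]-p+\frac{\widehat s_k(\tau_k)}{\Fb(p)},
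\]
where the first term on the right is finite because $\Delta_y(\lambda)\le\lambda$.
This expression is minimized at $p=\pi^{\db}_k(\tau_k)$.
Therefore the undiscounted expected loss of decay balancing at each sale is at most that of $\pi^\circ$.
Integrate \eqref{eq:total} against $\mu$ and apply Proposition~\ref{pr:regret}.

(c) Fix $k$, and let $\E_k$ denote expectation given $\tau_1,\dots,\tau_k$.
Under it, $\lambda$ is gamma with shape $a+k$.
Write $s=s_{y_k}(\lambda)$, $J=J_{y_k}(\lambda)$, $W=-\log s$, and $v=-\log\E_ks>0$.
Since $\E_ke^{v-W}=1$, the equality in \eqref{eq:loss-integral} and the concavity of $\Phi$ give
\[
\E_kL(s,P_k)=\E_k\Phi(W)-\Phi(v)\le\Phi'(v)\,(\E_kW-v).
\]
Both $s$ and $1/J$ decrease with $\lambda$, and their product is $1/\lambda$.
By \ref{F:cheb} and Jensen's inequality, $\E_k[1/\lambda]\ge e^{-v}\exp(-\E_k\log J)$; the expectations are finite by \eqref{eq:scaling}.
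As $W=\log\lambda-\log J$, we obtain from \ref{F:psi}
\[
\E_kW-v\le\E_k\log\lambda+\log\E_k[1/\lambda]=\psi(a+k)-\log(a+k-1)\le\frac1{2a}.
\]
Moreover, $P_k=\Phi(v)+\Phi'(v)\ge\Phi'(v)$, so $\E_kL(s,P_k)\le P_k/(2a)$.
Because $T_k$ is a function of $\tau_1,\dots,\tau_k$, Proposition~\ref{pr:regret} yields
\[
\int(J_x-R^{\db})\dd\mu\le\frac1{2a}\int R^{\db}\dd\mu . \qedhere
\]
\end{proof}

\subsection{General Reservation Prices}

We now drop the MHR assumption.
Let $f_y(r;\nu)$ be the revenue from $y$ units of a seller who posts the informed prices $p(s_j(\nu))$ for the rate $\nu$, when the true rate is $\nu/r$.
With $\theta_y=m(s_y(\nu))/\nu$, we have $f_0=0$ and
\begin{equation}
\label{eq:f}
f_y(r;\nu)=\frac{p(s_y(\nu))+f_{y-1}(r;\nu)}{1+r\theta_y}.
\end{equation}
By induction, $f_y$ is positive, decreasing and convex in $r$ for $y\ge1$.
Also $f_y(r;\nu)\le J_y(\nu/r)$, with equality at $r=1$.

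The next lemma bounds the cost of using a wrong rate for one sale, and for all remaining sales.

\begin{lemma}
\label{le:general}
Let $\lambda,r>0$ and $y\ge2$. Then
\begin{align}
\label{eq:one-sale}
L\bigl(s_y(\lambda),p(s_y(r\lambda))\bigr)&\le\frac{2J_y(\lambda)}{y-1}\,\max\{r,1/r\}\,|r-1|,\\
\label{eq:freeze}
J_y(\lambda)-f_y(r;r\lambda)&\le J_y(\lambda)\,(1+r)\Bigl[\frac{(r-1)^2}{r}+\Bigl(1+\frac1r\Bigr)\frac{1+\log y}{y}\Bigr].
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the derivative of $f_y$.}
Fix $\nu$, and evaluate all quantities at $\nu$.
Let $A_y=J_y+\partial_rf_y(1;\nu)$.
Differentiating \eqref{eq:f} gives $A_0=0$ and
\[
(1+\theta_y)A_y=\Delta_y+A_{y-1}.
\]
In particular $0\le A_y\le J_y$.
For $j\ge2$, put $\rho_j=\Delta_j/\Delta_{j-1}$.
By the convexity of $G$ and \eqref{eq:recursion}, the difference $\Delta_{j-1}-\Delta_j=G(s_{j-1})-G(s_j)$ lies between $\theta_j\Delta_j$ and $\theta_{j-1}\Delta_j$.
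That is,
\begin{equation}
\label{eq:rho}
\frac1{1+\theta_{j-1}}\le\rho_j\le\frac1{1+\theta_j}.
\end{equation}
Hence $A_y\le\rho_{y+1}(\Delta_y+A_{y-1})$ for $y\ge1$, and induction gives $A_y\le y\Delta_{y+1}\le y\Delta_y$.
Similarly, $A_y\ge\rho_y(\Delta_y+A_{y-1})$ for $y\ge2$, and induction gives the first inequality in
\begin{equation}
\label{eq:A}
C_y:=\Delta_y\sum_{j=2}^y\rho_j\ \le\ A_y\ \le\ y\Delta_y .
\end{equation}
Since $1-\rho_j\le-\log\rho_j$ and $\Delta_1\le J_y$, the gap between the two bounds satisfies
\begin{equation}
\label{eq:gap}
\delta_y:=y\Delta_y-C_y\le\Delta_y\Bigl(1+\log\frac{J_y}{\Delta_y}\Bigr)\le J_y\,\frac{1+\log y}{y}.
\end{equation}
The last step uses $\Delta_y/J_y\le1/y$ and the fact that $u(1-\log u)$ increases on $(0,1]$.

\emph{Step 2: proof of \eqref{eq:one-sale}.}
The function $J_y$ is locally Lipschitz, and $r\mapsto J_y(\nu/r)-f_y(r;\nu)$ is minimized at $r=1$.
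So, for almost every $\nu$, we have $\nu J_y'(\nu)=J_y-A_y$, that is, $s_y'(\nu)=-A_y(\nu)/\nu^2$.
Let $\lambda_1\le\lambda_2$ be the numbers $\lambda$ and $r\lambda$ in increasing order.
By \eqref{eq:A} and the monotonicity of $\Delta_y$,
\[
s_y(\lambda_1)-s_y(\lambda_2)\le y\Delta_y(\lambda_2)\Bigl(\frac1{\lambda_1}-\frac1{\lambda_2}\Bigr).
\]
By \eqref{eq:bregman} and the subgradient inequality, $L(s,p(s'))\le(m(s')-m(s))(s-s')$.
The loss in \eqref{eq:one-sale} is therefore at most
\[
m(s_y(\lambda_2))\bigl(s_y(\lambda_1)-s_y(\lambda_2)\bigr)\le y\,\theta_y\Delta_y\Bigl(\frac{\lambda_2}{\lambda_1}-1\Bigr),
\]
where $\theta_y$ and $\Delta_y$ are evaluated at $\nu=\lambda_2$.
As $\theta_j\ge\theta_y$ for $j\le y$, inequality~\eqref{eq:rho} gives
\[
J_y(\lambda_2)\ge\Delta_y\sum_{i=0}^{y-1}(1+\theta_y)^i\ge\frac{y(y-1)}2\,\theta_y\Delta_y .
\]
So the loss is at most $2J_y(\lambda_2)(\lambda_2/\lambda_1-1)/(y-1)$, and \eqref{eq:one-sale} follows from \eqref{eq:scaling}.

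\emph{Step 3: proof of \eqref{eq:freeze}.}
Evaluate quantities without an argument at $\nu=r\lambda$.
We use a Lagrangian form of the deterministic upper bound of \citet{GvR94}.
Let $\Psi(u)=\sup_p\Fb(p)(p-u)^+$ for $u>0$.
This function is nonincreasing, and $\Psi(\Delta_j)=\Psi(G(s_j))=s_j$ by \eqref{eq:G}.
For $z>0$, each sale contributes at most $z+(e^{-T_k}P_k-z)^+$ to the revenue.
By \ref{F:comp},
\[
J_y(\lambda)\le yz+\lambda\int_0^\infty e^{-t}\Psi(ze^t)\dd t=yz+\lambda z\int_z^\infty\frac{\Psi(u)}{u^2}\dd u .
\]
Take $z=\Delta_y$, and split the last integral at $\Delta_{y-1},\dots,\Delta_1$:
\[
\nu\int_{\Delta_y}^\infty\frac{\Psi(u)}{u^2}\dd u\le\frac{J_1}{\Delta_1}+\sum_{j=2}^yJ_j\Bigl(\frac1{\Delta_j}-\frac1{\Delta_{j-1}}\Bigr)=\frac{J_y}{\Delta_y}-\sum_{j=2}^y\rho_j .
\]
Put $B=J_y-A_y\in[0,J_y]$.
With \eqref{eq:A}, we obtain
\[
J_y(\lambda)\le y\Delta_y+\frac{J_y-C_y}{r}\le A_y+\delta_y+\frac{B+\delta_y}{r}.
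\]
On the other hand, convexity gives $f_y(r;\nu)\ge J_y-(r-1)B=A_y+(2-r)B$.
Subtracting,
\[
J_y(\lambda)-f_y(r;\nu)\le B\,\frac{(r-1)^2}{r}+\delta_y\Bigl(1+\frac1r\Bigr).
\]
Now use \eqref{eq:gap} and $J_y(\nu)\le(1+r)J_y(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
We use two observations.
First, by \eqref{eq:bregman}, a sale at the monopoly price has loss
\[
L(s_y,p(1))=\Delta_y-(1-s_y)\,m(1)\le\Delta_y .
\]
Second, suppose that after the $n$th sale the seller posts the informed prices for a rate $r\lambda$ determined by $\tau_n$.
Apply Proposition~\ref{pr:regret} to the continuation problem.
The terms with $k>n$ in \eqref{eq:regret} then add up to
\[
\E_\lambda\bigl[e^{-T_n}\bigl(J_{x-n}(\lambda)-f_{x-n}(r;r\lambda)\bigr)\bigr]\le\E_\lambda\bigl[J_{x-n}(\lambda)-f_{x-n}(r;r\lambda)\bigr].
\]

(a) Sell the first unit at $p(1)$, and then freeze the estimate $1/\tau_1$, so that $r=1/Z_1$.
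The two observations give $R^\pi(\lambda)\ge\E f_{x-1}(r;r\lambda)$.
If $r\le1$, then $f_{x-1}(r;r\lambda)\ge J_{x-1}(r\lambda)\ge rJ_{x-1}(\lambda)$.
By Jensen's inequality, $\E[1/Z_1;\,Z_1\ge1]\ge1/(2e)$.
Finally, $J_{x-1}\ge J_x/2$.

(b) We may assume that $x\ge16$, because the claim is trivial for smaller $x$ once $C\ge16^{2/3}$.
Then $n=\lceil x^{2/3}\rceil$ satisfies $7\le n\le x/2$.
Sell two units at $p(1)$, use $\pi^\circ_k$ for $k=3,\dots,n$, and then freeze the estimate $(n-1)/\tau_n=r_n\lambda$.

The first two sales lose at most $\Delta_x+\Delta_{x-1}\le2J_x/x$.
For $3\le k\le n$ we have $y_k-1\ge x/2$.
By \eqref{eq:one-sale}, the Cauchy--Schwarz inequality and Lemma~\ref{le:elementary}(b), these sales lose at most
\[
\frac{4J_x}{x}\sum_{k=3}^n\sqrt{\frac5{k-2}}\le\frac{18\sqrt n}{x}\,J_x .
\]
For the last phase, Lemma~\ref{le:elementary}(b) gives
\[
\E\frac{(1+r_n)(r_n-1)^2}{r_n}=\frac1{n-1}+\frac1{n-2},
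\qquad
\E\Bigl[(1+r_n)\Bigl(1+\frac1{r_n}\Bigr)\Bigr]=4+\frac1{n-1}.
\]
Applying \eqref{eq:freeze} with $y=x-n\ge x/2$ and adding the three contributions, we get
\[
1-\frac{R^\pi(\lambda)}{J_x(\lambda)}\le\frac2x+\frac{18\sqrt n}{x}+\frac2{n-2}+\frac{10(1+\log x)}{x}=O(x^{-2/3}). \qedhere
\]
\end{proof}

\subsection{Lower Bounds}

To use \eqref{eq:regret} as a lower bound, we must exclude policies that make the discount factors small by selling slowly.
Under any policy and for any $n\le x$, the first $n$ sales earn at most $J_n$, and the later ones earn at most $\E_\lambda[e^{-T_n}]J_x$.
Therefore
\begin{equation}
\label{eq:delay}
J_x(\lambda)\,\E_\lambda[1-e^{-T_n}]\le J_x(\lambda)-R^\pi(\lambda)+J_n(\lambda).
\end{equation}
Below, $c_1,c_2,\dots$ are positive absolute constants.
The three distributions in Theorem~\ref{th:lower} all satisfy $\max_pp\Fb(p)=1$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
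(a) Here $\Phi(w)=e\,w$.
For $j\le y$ we have $w_j-w_y=\log(J_y/J_j)\le\log(y/j)$, so $J_y=e\sum_{j\le y}w_j\le ey(w_y+1)$.
If $w_y<1$, then $\lambda=J_y\exp(w_y)<2e^2y<15y$.
Together with Lemma~\ref{le:sensitivity}, this shows that
\begin{equation}
\label{eq:large-rate}
\lambda\ge15x\quad\Longrightarrow\quad J_x\ge x\ \text{ and }\ \dot w_y\ge\tfrac12\ \text{ for all }1\le y\le x .
\end{equation}
Let $\mu$ be exponential with rate $b=1/(15x)$, fix a policy, and put $D=\int(J_x-R^\pi)\dd\mu$.

Let $\E_k$ denote expectation given the seed and $\tau_1,\dots,\tau_k$.
Under it, $\lambda$ is gamma with shape $k+1$ and mean $M_k=(k+1)/(b+\tau_k)$.
Write $s=s_{y_k}(\lambda)$, $W=-\log s$, and $v=-\log\E_ks$.
On $\{T_k<\infty\}$,
\[
\E_kL(s,P_k)\ge\E_kG(s)-G(\E_ks)=e\,\E_k\bigl[\exp(v-W)-1-(v-W)\bigr].
\]
Consider the events $\{\lambda\le M_k\}$ and $\{\lambda\ge M_k(1+(k+1)^{-1/2})\}$.
Their conditional probabilities depend only on $k$, are positive, and have positive limits by the central limit theorem.
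So both are at least $c_1$.
If $\tau_k\le kb$, then $M_k\ge15x$.
In that case, by \eqref{eq:large-rate}, the values of $W$ on the two events are separated by an interval of length $\frac12\log(1+(k+1)^{-1/2})$.
On one of the events, $|v-W|$ is at least half of this length.
Hence
\[
\E_kL(s,P_k)\ge c_2/k\qquad\text{on }\{T_k<\infty,\ \tau_k\le kb\}.
\]
Moreover, $\Prob(\lambda\ge15x,\ \tau_k\le kb)\ge e^{-1}\Prob(Z_k\le k)\ge c_3$.
Take $n=\lfloor\sqrt x\rfloor$.
Proposition~\ref{pr:regret} gives
\[
D\ge c_2H_n\Bigl(c_3-\E\bigl[1-e^{-T_n};\ \lambda\ge15x\bigr]\Bigr).
\]
From $\lambda=e\,w_1\exp(w_1)$ we get $w_1\le\log(1+\lambda)$, so $J_n\le nJ_1\le en\log(1+\lambda)$.
By \eqref{eq:delay}, \eqref{eq:large-rate} and Jensen's inequality, the expectation in the last display is at most
\[
\frac{D+en\log(1+15x)}{x}.
\]
For large $x$, either $D\ge\sqrt x$, or this bound is below $c_3/2$.
In both cases $D\ge c_4\log x$.
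Since $\int J_x\dd\mu\le\int\lambda\dd\mu=15x$, the claim follows.

(b) Here $G(s)=\max\{1-s,\,2-3s\}$, which has a kink at $s=1/2$.
As long as $s_y\le1/2$, equation~\eqref{eq:recursion} gives $s_y=\frac23\bigl(1-(1+3/\lambda)^{-y}\bigr)$.
Let $n=\lfloor x^{2/3}\rfloor$ with $x$ large, and define $\lambda_\pm$ by
\[
(1+3/\lambda_+)^{x+n}=4=(1+3/\lambda_-)^{x-2n}.
\]
Then $s_{x+n}(\lambda_+)=s_{x-2n}(\lambda_-)=1/2$ and $\lambda_\pm=3x/\log4+O(n)$.
Let $\mu$ be uniform on $\{\lambda_-,\lambda_+\}$.

Below the kink, each increment of $s_y$ is at least $1/(2\lambda)$.
Above it, $1-s_y=(1-s_{y-1})/(1+1/\lambda)$.
So, for $x-n<y\le x$,
\[
s^+:=s_y(\lambda_+)\le\frac12-\frac{n}{2\lambda_+},
\qquad
s^-:=s_y(\lambda_-)\ge\frac12+\frac{n}{2(\lambda_-+n)} .
\]
For every price with $\Fb(p)>0$, it follows that
\begin{align*}
L(s^+,p)+L(s^-,p)&\ge G(s^+)+G(s^-)-2G\Bigl(\frac{s^++s^-}2\Bigr)\\
&=2\min\Bigl\{\frac12-s^+,\ s^--\frac12\Bigr\}\ge c_5\frac nx .
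\end{align*}
Let $\xi$ be the minimum of the two laws of $(\text{seed},\tau_1,\dots,\tau_n)$ under $\lambda_+$ and $\lambda_-$.
By \ref{F:lecam}, its total mass is at least
\[
\frac12\Bigl(\frac{4\lambda_+\lambda_-}{(\lambda_++\lambda_-)^2}\Bigr)^{n}=\frac12\bigl(1-O(n^2/x^2)\bigr)^n\ge c_6 .
\]
Fix a policy, and put $D_\pm=J_x(\lambda_\pm)-R^\pi(\lambda_\pm)\ge0$.
Keeping the first $n$ terms of \eqref{eq:regret} for both rates, we get
\[
D_++D_-\ge c_5\frac{n^2}{x}\int e^{-T_n}\dd\xi\ge c_5\frac{n^2}{x}\Bigl(c_6-\E_{\lambda_+}[1-e^{-T_n}]\Bigr).
\]
We have $J_x(\lambda_+)\ge x/2$ and $J_n\le2n$.
By \eqref{eq:delay}, the last expectation is at most $2(D_++2n)/x$.
For large $x$, either $D_+\ge n$, or this bound is below $c_6/2$.
In both cases $D_++D_-\ge c_7x^{1/3}$.
Since $J_x\le2x$, the claim follows.

(c) Let $\Lambda>1$, and let $\mu$ have density proportional to $\lambda^{-3/2}$ on $[1,\Lambda]$.
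By conditioning on the seed, it suffices to consider a deterministic price path.
Put $q_t=\Fb(p_t)$ and $g(\tau)=\int_1^\Lambda\lambda^{-1/2}e^{-\lambda\tau}\dd\lambda$.
We have $R^\pi(\lambda)=\int_0^\infty e^{-t}p_tq_t\,\lambda e^{-\lambda Q(t)}\dd t$ and $p_tq_t\le\sqrt{q_t}$.
The Cauchy--Schwarz inequality gives
\[
\int_1^\Lambda R^\pi(\lambda)\lambda^{-3/2}\dd\lambda\le\int_0^\infty e^{-t}\sqrt{q_t}\,g(Q(t))\dd t\le\Bigl(\frac12\int_0^\infty g(\tau)^2\dd\tau\Bigr)^{1/2}.
\]
Since $\int_0^\infty u^{-1/2}(1+u)^{-1}\dd u\le4$,
\[
\int_0^\infty g(\tau)^2\dd\tau=\int_1^\Lambda\!\!\int_1^\Lambda\frac{\mathrm{d}\lambda'\dd\lambda}{\sqrt{\lambda\lambda'}\,(\lambda+\lambda')}\le4\log\Lambda .
\]
On the other hand, posting the price $\sqrt\lambda$ shows that $J_1(\lambda)\ge\sqrt\lambda/2$ for $\lambda\ge1$.
Hence $\int_1^\Lambda J_1(\lambda)\lambda^{-3/2}\dd\lambda\ge\frac12\log\Lambda$.
The ratio of the two revenues is at most $\sqrt{8/\log\Lambda}$, which is below $\varepsilon$ for large $\Lambda$.
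\end{proof}

\section{List of Symbols}

\begin{longtable}{p{.16\textwidth}p{.78\textwidth}}
$f_y(r;\nu)$ & revenue of the informed prices for rate $\nu$ when the true rate is $\nu/r$, see \eqref{eq:f}\\
$\Fb(p)$ & purchase probability at price $p$\\
$G$ & function defined in \eqref{eq:G}\\
$H_x$ & harmonic number\\
$J_y$ & informed seller's revenue with $y$ units\\
$L(s,p)$ & loss from a sale at price $p$\\
$m(s)$ & expected number of customers per sale at price $p(s)$\\
$p(s)$ & largest maximizer in \eqref{eq:G}\\
$P_k$, $T_k$ & price and time of the $k$th sale\\
$Q(t)$ & exposure at time $t$\\
$r_k$ & ratio $\lh_k(\tau_k)/\lambda$, for $k\ge2$\\
$R^\pi$ & revenue of policy $\pi$\\
$s_y$, $w_y$ & $J_y/\lambda$ and $-\log(J_y/\lambda)$\\
$x$, $y_k$ & initial stock, and stock just before the $k$th sale\\
$Z_k$ & standardized exposure $\lambda\tau_k$\\
$\Delta_y$ & informed seller's marginal value of the $y$th unit\\
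$\lambda$, $\lh_k$ & arrival rate, and its estimate used for the $k$th sale\\
$\mu$ & prior on the arrival rate\\
$\pi^\circ$, $\pi^{\db}$ & plug-in policy and decay balancing\\
$\tau_k$ & exposure at the $k$th sale\\
$\Phi(w)$ & $G(e^{-w})$\\
\end{longtable}

\end{document}
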